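\documentclass{lmcs}

\usepackage{hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\sep}{\; | \;}
\newcommand{\bnf}{\; ::= \;}
\newcommand{\Def}{\; := \;}
\newcommand{\lolli}{\multimap}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\oc}{{!}}

\newcommand{\PL}{\mathbf{ILL2}_{\mathsf p}}
\newcommand{\PI}{\mathbf{LI2}_{\mathsf p}}
\newcommand{\PW}{\mathbf{LI}\omega_{\mathsf p}}
\newcommand{\LI}{\mathbf{LI}}
\newcommand{\LIT}{\mathbf{LI2}}
\newcommand{\LIP}{\mathbf{LIP}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ZT}{\mathbf{PA2}}
\newcommand{\ZW}{\mathbf{PA}\omega}
\newcommand{\EA}{\mathbf{EA}}
\newcommand{\IS}{\mathbf{I\Sigma}_1}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\CON}{\mathsf{1CON}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Nn}{\boldsymbol{N}}
\newcommand{\mk}{\mathit{Mk}}
\newcommand{\Eq}{\mathit{Eq}}
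\newcommand{\Tm}{\mathsf{Tm}}

\begin{document}

\title[Takeuti correspondence for propositional logics]{Takeuti correspondence for propositional second order logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takeuti's conjecture, that every provable sequent of second order predicate logic has a cut-free derivation, is equivalent to the 1-consistency of second order arithmetic. We ask how much of this strength survives in \emph{propositional} logic, where there are neither individuals nor sets. Normalization of proofs is known to remain just as strong. This says nothing about the mere existence of cut-free derivations, which in the classical propositional case has an elementary proof.

We show that for propositional second order intuitionistic linear logic, the existence of cut-free derivations is equivalent to the 1-consistency of full second order arithmetic. For propositional higher order intuitionistic logic it is equivalent to the 1-consistency of higher order arithmetic. For propositional second order intuitionistic logic it implies the 1-consistency of Peano arithmetic, and so is unprovable in Peano arithmetic. The proofs combine interpretations of comprehension and induction by propositional quantifiers with \emph{partial models}, which are sound for cut-free derivations provably in elementary arithmetic.
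\end{abstract}

\maketitle

\section*{Introduction}

A central task of proof theory is to find out which principles are needed to eliminate cuts from a given calculus. For second order predicate logic the answer is classical. Over $\IS$, Takeuti's conjecture \cite{Takeuti53} is equivalent to the 1-consistency of second order arithmetic $\ZT$ (see \cite[Section 5]{Arai18}). Terui \cite{Terui18} calls an equivalence of this kind a \emph{Takeuti correspondence}. He establishes one between each parameter-free fragment $\LIP_n$ of the second order intuitionistic calculus $\LIT$ and the theory $\ID_n$ of iterated inductive definitions.

The lower bounds in these results come from quantification over sets of individuals. Many impredicative logics have no such quantifiers. Second order linear logic and the logics behind polymorphic type systems quantify only over propositions, and so do several modal systems of current interest \cite{BDMP26}. Their cut elimination theorems are nevertheless proved by impredicative methods. Is that necessary?

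\subsection*{Two meanings of cut elimination}
The question depends on what is meant by cut elimination. \emph{Normalization} says that a given rewriting procedure terminates. \emph{Cut admissibility}, which is the form of Takeuti's conjecture, says only that each provable sequent has some cut-free derivation. We write $\CE(L)$ for the latter statement about a calculus $L$.

For normalization the answer is known. Erasing the first order part of a proof preserves its reductions, so normalization of System F is already as strong as the 1-consistency of $\ZT$ \cite{Girard72}. Erasure is of no use for cut admissibility, since the erased sequent usually has a trivial derivation unrelated to the given one. The two notions can in fact be far apart. Classical propositional second order logic contains all the proofs of System F, yet its cut admissibility follows from truth tables.

Two more facts stand in the way of a lower bound. If the end sequent has no quantifiers, then Pitts' interpretation \cite{Pitts92} removes all quantifiers from an intuitionistic propositional derivation by finitary means. If the end sequent has a hypothesis such as $\forall X.\,X\rightarrow X$, then any cut can be simulated by instantiating it (cf.\ \cite{BBK09}). We therefore need end sequents whose quantifiers are powerful in the presence of cuts and harmless in their absence. We know of no earlier result showing that cut admissibility for a propositional second order logic is unprovable in Peano arithmetic $\PA$.

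\subsection*{Contents of this paper}
Let $\PL$ be propositional second order intuitionistic linear logic, $\PI$ the propositional fragment of $\LIT$, and $\PW$ its extension to all finite orders. Let $\ZW$ be higher order arithmetic. We prove in $\IS$:
\begin{enumerate}
\item $\CE(\PL)\leftrightarrow\CON(\ZT)$ \quad (Theorem \ref{t-linear});
\item $\CE(\PI)\rightarrow\CON(\PA)$ \quad (Theorem \ref{t-int});
\item $\CE(\PW)\leftrightarrow\CON(\ZW)$ \quad (Theorem \ref{t-higher}).
\end{enumerate}
Thus Takeuti's conjecture is equivalent to its analogue for a purely propositional calculus. In each of the three calculi, the speed-up obtained by cuts is not bounded by any provably total function of the corresponding arithmetic (Corollary \ref{c-speed}).

Each proof has two parts. The first derives arithmetic, with cuts, from a few first order hypotheses. In linear logic one proposition can store a whole set, and this gives full comprehension. In intuitionistic logic a proposition that has become true stays true, and the same storage breaks down. We show that a single proposition still suffices to carry out any one instance of induction.

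The second part removes the first order syntax and shows that a cut-free derivation of the resulting sequent has no hidden strength. Embeddings of first order logic into propositional second order logic go back to L\"ob \cite{Lob76}. Our coding of atoms follows the idea of S{\o}rensen and Urzyczyn \cite{SU10}. What we need beyond these is a soundness proof for cut-free derivations that runs in a weak theory and covers linear and higher order logic. We obtain it from a Kripke-style version of the three-valued semantics of Sch\"utte \cite{Schutte60} and Girard \cite{Girard76} (see also \cite{Arai18}), in which variables have truth values only at the maximal worlds.

\subsection*{Outline}
Section \ref{s-prelim} fixes the calculi and the arithmetical theories, and recalls the upper bounds. Section \ref{s-partial} introduces partial models and proves a transfer theorem. Sections \ref{s-linear} and \ref{s-int} apply it to linear and to intuitionistic logic. Appendix \ref{a-okada} recalls the algebraic proof behind the upper bounds. Appendix \ref{a-omega} answers a question on the $\Omega$-rule left open in \cite{Terui18}.

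\begin{rem}
Statement (2) falls short of a Takeuti correspondence. We place $\CE(\PI)$ between $\CON(\PA)$ and $\CON(\ZT)$, but do not determine its exact strength. Our proof also uses disjunction as a primitive connective, so it does not apply to the $\{\forall,\rightarrow\}$ fragment, that is, to System F itself.
\end{rem}

\section{Logics and arithmetic}\label{s-prelim}

\subsection{Propositional calculi}\label{ss-calculi}

The formulas of $\PL$ are built from constants $p$ and variables $X$:
$$
\varphi,\psi \bnf p \sep X \sep 1 \sep \top \sep 0 \sep \varphi\otimes\psi \sep \varphi\with\psi \sep \varphi\oplus\psi \sep \varphi\lolli\psi \sep \oc\varphi \sep \forall X.\varphi \sep \exists X.\varphi .
$$
Its rules are those of the usual sequent calculus for intuitionistic linear logic \cite{Girard87,Okada02}. The left rule for $\forall$ and the right rule for $\exists$ may substitute any formula for $X$.

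The calculus $\PI$ has connectives $\bot,\wedge,\vee,\rightarrow$, the same quantifiers, and the rules of $\LIT$ \cite[Figure 1]{Terui18}. The calculus $\PW$ has variables and quantifiers at every \emph{kind} $\kappa ::= o \mid \kappa\rightarrow\kappa$, where $o$ is the kind of formulas. Its quantifiers are instantiated by simply typed $\lambda$-terms, and formulas are kept in $\beta$-normal form.

We treat the three calculi together by writing all formulas in linear notation. In $\PI$ and $\PW$ one reads $\lolli,\otimes,\with,\oplus,0$ as $\rightarrow,\wedge,\wedge,\vee,\bot$, and erases $\oc$. An empty succedent is read as $0$.

For each of these calculi $L$, let $L^+$ be its extension by individual variables $x,y,k,\dots$, first order quantifiers, and predicate symbols of arity at most three. There are no function symbols. In $\PL^+$ and $\PI^+$ the second order variables remain nullary. In $\PW^+$ we also allow kinds $\iota\rightarrow\kappa$, where $\iota$ is the sort of individuals; the only terms of sort $\iota$ are variables.

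We fix a constant $\rho$ and put $\neg\varphi := \oc\varphi\lolli\rho$.

\subsection{Arithmetic}\label{ss-arith}

$\EA$ denotes elementary arithmetic, and $\CON(T)$ says that every $\Sigma^0_1$ sentence provable in $T$ is true. We use two facts from \cite{HP93}: $\IS$ proves $\CON(\EA)$, and it proves that $\Sigma^0_1$ predicates are Diophantine.

We write arithmetic in the relational language with predicates $Z(x)$, $S(x,y)$, $A(x,y,z)$, $M(x,y,z)$ and $E(x,y)$, for zero, successor, addition, multiplication and equality. Let $\QQ$ consist of $\exists z.Z(z)$, $\forall x\exists y.S(x,y)$ and the usual finitely many universal axioms. These say that $E$ is a congruence, that $Z,S,A,M$ are single-valued, that successor is injective and omits zero, and that $A$ and $M$ satisfy their recursion clauses. Then $\PA$ is $\QQ$ with induction.

Call a sentence \emph{simple} if it is an existentially quantified conjunction of atoms. By the Diophantine representation, it suffices to prove $\CON(T)$ for simple sentences.

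We use three classical, many-sorted first order theories.
\begin{itemize}
\item $\QQ_1$ extends $\QQ$ by a predicate $N$, the \emph{closure axioms}
$$\forall z.\,Z(z)\rightarrow N(z),\qquad \forall yy'.\,S(y,y')\wedge N(y)\rightarrow N(y'),$$
and, for every formula $\varphi$ of the extended language, the \emph{induction axiom}
$$
\forall z(Z(z)\rightarrow\varphi(z))\wedge\forall yy'(S(y,y')\wedge\varphi(y)\rightarrow\varphi(y'))\rightarrow\forall x(N(x)\rightarrow\varphi(x)).
$$
\item $\QQ_2$ extends $\QQ$ by a sort of sets, the axiom $\forall X\forall xy.\,E(x,y)\wedge x\in X\rightarrow y\in X$, and all comprehension axioms $\exists X\forall y(y\in X\leftrightarrow\varphi(y))$.
\item $\QQ_\omega$ extends $\QQ$ by sorts of sets, sets of sets and so on, with all comprehension axioms at every sort.
\end{itemize}

\begin{lem}[$\IS$]\label{l-rel}
Let $\sigma$ be simple. If $\sigma$ is provable in $\PA$, $\ZT$ or $\ZW$, then it is provable in $\QQ_1$, $\QQ_2$ or $\QQ_\omega$, respectively.
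\end{lem}

\begin{proof}
Relativize the number quantifiers to $N$. Universal axioms imply their relativizations, and the closure axioms take care of the two existential ones. Relativized induction for $\varphi$ follows from the induction axiom for $N(x)\wedge\varphi^N(x)$. Finally $\sigma^N$ implies $\sigma$.

In $\QQ_2$ and $\QQ_\omega$, define $N(x)$ to say that $x$ belongs to every set containing zero and closed under successor. Comprehension yields the induction axioms, and relativized comprehension axioms follow from unrelativized ones. In $\QQ_\omega$ one also relativizes the set quantifiers to the hereditarily extensional sets, as in \cite{Gandy56}.
\end{proof}

We take $\bot,\wedge,\rightarrow,\forall$ as the classical primitives. Suppose that each classical atom $\alpha$ is assigned an $L^+$-formula $\alpha^\flat$, compatibly with renaming of variables, and that $\alpha^\flat=\alpha$ for the atoms of $\QQ$. Define
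$$
\begin{array}{c}
\alpha^\circ := \neg\neg\alpha^\flat,\qquad \bot^\circ := \rho,\qquad (\varphi\wedge\psi)^\circ := \varphi^\circ\with\psi^\circ,\\[.3em]
(\varphi\rightarrow\psi)^\circ := \oc\varphi^\circ\lolli\psi^\circ,\qquad (\forall v.\varphi)^\circ := \forall v.\varphi^\circ ,
\end{array}
$$
where set variables, if present, become variables of a suitable kind. This is the negative translation into minimal logic, followed by Girard's translation \cite{Girard87}. As usual, $\oc\neg\neg\varphi^\circ\Rightarrow\varphi^\circ$ is derivable, and a classical derivation of $\psi$ from $\Theta$ yields a derivation of $\oc\Theta^\circ\Rightarrow\psi^\circ$ in $L^+$. For simple $\sigma$ we put
$$
H_\sigma \Def \QQ^\circ\cup\{(\sigma\rightarrow\bot)^\circ\}.
$$

\subsection{Upper bounds}

\begin{thm}\label{t-upper}
$\IS$ proves $\CON(\ZT)\rightarrow\CE(\PL)\wedge\CE(\PI)$ and $\CON(\ZW)\rightarrow\CE(\PW)$.
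\end{thm}

Cut admissibility for all three calculi is a special case of Okada's theorem \cite{Okada02}; see also \cite{Maehara91}. The passage from its proof to Theorem \ref{t-upper} is the standard local formalization of \cite{Arai18,Terui18}, which we recall in Appendix \ref{a-okada}. The rest of the paper is about lower bounds.

\section{Individuals as propositions}\label{s-partial}

In this section we prove that $\CE(L)$ has the arithmetical consequences that one would expect from $\CE(L^+)$. We give the details for $L=\PL$ and $L=\PI$. The changes needed for $\PW$ are given in Subsection \ref{ss-higher}.

\subsection{Resource models}

By repeating arguments we may assume that all predicate symbols are ternary. A \emph{resource model} $\mc M$ consists of a poset $W$ of \emph{worlds}, a commutative monoid $R$ with unit $e$, and for each predicate symbol $G$ a relation $G^{\mc M}\subseteq W\times R\times\Nat^3$ that is upward closed in $W$. First order formulas with parameters in $\Nat$ are evaluated at \emph{states} $(w,m)\in W\times R$ as follows:
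$$
\begin{array}{lll}
w,m\Vdash G(\vec a) & \text{iff} & G^{\mc M}(w,m,\vec a),\\
w,m\Vdash 1 & \text{iff} & m=e,\\
w,m\Vdash \oc\varphi & \text{iff} & m=e \text{ and } w,e\Vdash\varphi,\\
w,m\Vdash \varphi\otimes\psi & \text{iff} & m=nn' \text{ for some $n,n'$ with } w,n\Vdash\varphi \text{ and } w,n'\Vdash\psi,\\
w,m\Vdash \varphi\lolli\psi & \text{iff} & w',n\Vdash\varphi \text{ implies } w',mn\Vdash\psi, \text{ for all } w'\geq w,\ n\in R.
\end{array}
$$
The formula $\top$ always holds, while $0$ and $\rho$ never do. The connectives $\with,\oplus$ and the quantifiers are evaluated pointwise, with domain $\Nat$. Truth is upward closed in $W$.

When $L$ is intuitionistic we require $R=\{e\}$, so that $\mc M$ is an ordinary Kripke model. We call $\mc M$ \emph{elementary} if its components are elementary recursive and $\EA$ proves that they form a resource model.

The \emph{regular} first order formulas are given by
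$$
P,P' \bnf G(\vec x)\sep\rho\sep P\lolli P'\sep \oc P\lolli P'\sep P\with P'\sep P\oplus P'\sep P\otimes\oc P'\sep\forall x.P\sep\exists x.P .
$$
In the intuitionistic reading, every first order formula without $\bot$ and without second order variables is regular. The members of $H_\sigma$ are regular.

\subsection{The translation}

Add a predicate symbol $\Eq$, always interpreted by $a_1=a_2=a_3$. Take new constants $p_1,p_2,p_3$, and a constant $r_G$ for each predicate symbol $G$. We regard individual variables as propositional variables and put
$$
\begin{array}{lll}
G[x_1,x_2,x_3] & := & \bigl(\oc(p_1\lolli x_1)\otimes\oc(p_2\lolli x_2)\otimes\oc(p_3\lolli x_3)\bigr)\lolli r_G,\\[.3em]
U_i(x) & := & \neg\bigl((p_i\with x)\lolli 0\bigr)\qquad(i=1,2,3),\\[.3em]
U(x) & := & U_1(x)\with U_2(x)\with U_3(x)\with(\Eq[x,x,x]\oplus\rho).
\end{array}
$$
The translation $*$ from $L^+$ to $L$ is defined by
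$$
G(\vec x)^* := G[\vec x]\oplus\rho,\qquad
(\forall x.\varphi)^* := \forall x.\,\oc U(x)\lolli\varphi^*,\qquad
(\exists x.\varphi)^* := \exists x.\,\varphi^*\otimes\oc U(x).
$$
It fixes constants and second order variables, and commutes with all other operations.

\begin{lem}\label{l-trans}
Let $H$ be a finite set of sentences. If $L^+\vdash\oc H\Rightarrow\rho$, then $L\vdash\oc U(x_0),\oc H^*\Rightarrow\rho$.
\end{lem}

\begin{proof}
Rename the derivation so that $x_0$ is not an eigenvariable, and so that every other free individual variable of a sequent is the eigenvariable of an inference below it. Translate each sequent and add the hypothesis $\oc U(x)$ for $x_0$ and for each of these eigenvariables.

The added hypotheses may be weakened and contracted, and they do not block promotion. They supply the guards needed when a first order quantifier is instantiated, and they are discharged at the eigenvariable inferences. The second order rules are preserved because $*$ commutes with substitution.
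\end{proof}

\subsection{Partial models}

Fix a resource model $\mc M$. We extend $W$ to a poset $\widehat W$ with three kinds of worlds:
\begin{itemize}
\item the \emph{main} worlds $w\in W$;
\item the \emph{forks} $(w,G,\vec a)$, for $w\in W$, $G$ a predicate symbol and $\vec a\in\Nat^3$;
\item the \emph{tops} $(i,a)\in T:=\{1,2,3\}\times\Nat$. For fixed $i$ they form the $i$-th \emph{column}.
\end{itemize}
A main world $w$ lies below the main worlds $w'\geq w$, below the forks $(w',G,\vec a)$ with $w'\geq w$, and below all tops. The fork $(w,G,\vec a)$ lies below the three tops $(i,a_i)$. Tops are maximal.

The constants are interpreted at states $(v,m)\in\widehat W\times R$ as follows.
\begin{itemize}
\item $\rho$ holds iff $v$ is not main.
\item $p_i$ holds iff $v$ is a top in column $i$.
\item $r_G$ fails if $v$ is main. If $v$ is a fork $(w,G,\vec a)$ for the same symbol $G$, then $r_G$ holds iff $G^{\mc M}(w,m,\vec a)$. It holds at all other states.
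\item Any other constant fails everywhere.
\end{itemize}

A function $f:T\longrightarrow\{0,1\}$ is \emph{admissible} if it is eventually constant on each column. Such functions have finite descriptions. The \emph{code} of $a\in\Nat$ is the admissible function whose value is $1$ exactly at $(1,a),(2,a),(3,a)$.

A \emph{valuation} $\eta$ assigns admissible functions to variables. Relative to $\eta$ we define two relations, $\Vdash^-$ (``is true'') and $\Vdash^+$ (``is not false''). They agree on constants. For variables,
$$
\begin{array}{lll}
v,m\Vdash^- X & \text{iff} & v\in T\text{ and }\eta(X)(v)=1,\\
v,m\Vdash^+ X & \text{iff} & v\notin T\text{ or }\eta(X)(v)=1.
\end{array}
$$
The connectives are treated as in a resource model, with two changes. In the clauses for $1$ and $\oc$, the condition $m=e$ is replaced by ``$m=e$ or $v\in T$''. In the clause for $\varphi\lolli\psi$, the antecedent $\varphi$ is evaluated with the opposite sign. Second order quantifiers are evaluated pointwise and range over the admissible functions.

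\begin{lem}\label{l-basic}
Let $\varphi$ and $\tau$ be formulas of $L$.
\begin{enumerate}
\item At a top $v$, both $v,m\Vdash^-\varphi$ and $v,m\Vdash^+\varphi$ are equivalent to the two-valued truth of $\varphi$ under the values that constants and variables take at $v$. In particular they do not depend on $m$.
\item If $v,m\Vdash^-\varphi$, then $v,m\Vdash^+\varphi$, and $v',m\Vdash^-\varphi$ for all $v'\geq v$.
\item The function $f_\tau$ sending a top to the truth value of $\tau$ there is admissible. Let $\eta'$ be $\eta$ with $X$ sent to $f_\tau$. At every state, $\Vdash^-\varphi(X)$ under $\eta'$ implies $\Vdash^-\varphi(\tau)$ under $\eta$, and $\Vdash^+\varphi(\tau)$ under $\eta$ implies $\Vdash^+\varphi(X)$ under $\eta'$.
\end{enumerate}
\end{lem}

\begin{proof}
All three are proved by induction on $\varphi$. In (1), two-valued truth refers to the intuitionistic reading of the connectives, with $1$ true and quantifiers ranging over $\{0,1\}$. We use that tops are maximal and that both constant functions are admissible. For (2), note that every constant is upward closed.

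In (3), $f_\tau$ is a Boolean combination of finitely many admissible functions, so it is admissible. Consider the case $\varphi=X$. At a top the claim is (1). Elsewhere it is trivial, since $\Vdash^-X$ fails and $\Vdash^+X$ holds. The two halves of the claim are exchanged in the antecedent of $\lolli$, and the other steps are immediate.
\end{proof}

\begin{lem}[Cut-free soundness]\label{l-sound}
Suppose that $\varphi_1,\dots,\varphi_l\Rightarrow\psi$ has a cut-free derivation in $L$. Under any valuation, if $v,m_j\Vdash^-\varphi_j$ for all $j$, then $v,m_1\cdots m_l\Vdash^+\psi$.
\end{lem}

\begin{proof}
By induction on the derivation. Initial sequents are covered by Lemma \ref{l-basic}(2). The right rule for $\lolli$ uses the upward closure of $\Vdash^-$. In the left rule for $\varphi\lolli\varphi'$, the first premise gives $\Vdash^+\varphi$, which is exactly what is needed to obtain $\Vdash^-\varphi'$ from $\Vdash^-\varphi\lolli\varphi'$.

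Consider the rules for $1$ and $\oc$. At a top, resources play no role by Lemma \ref{l-basic}(1). At any other world, the resource of a formula $1$ or $\oc\varphi$ is $e$. In both cases weakening, contraction, dereliction and promotion are sound. In the intuitionistic calculi all resources are $e$, so the structural rules are sound for all formulas.

The left rule for $\forall X$ and the right rule for $\exists X$ follow from the two halves of Lemma \ref{l-basic}(3). For the eigenvariable rules, apply the induction hypothesis to each admissible value of the eigenvariable. The remaining rules follow directly from the clauses.
\end{proof}

Cut is not sound, since it would require passing from $\Vdash^+$ back to $\Vdash^-$. On translated regular formulas, however, the two signs agree.

\begin{lem}\label{l-exact}
The following hold for either sign.
\begin{enumerate}
\item If $v$ is not main, then $U(x)$, and $P^*$ for every regular $P$, hold at $(v,m)$ under any valuation.
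\item If $w$ is main, then $U(x)$ holds at $(w,e)$ iff $\eta(x)$ is a code.
\item Let $P(\vec x)$ be regular, let $w$ be main, and let $\eta$ send $\vec x$ to the codes of $\vec a$. Then $P^*$ holds at $(w,m)$ iff $w,m\Vdash P(\vec a)$ in $\mc M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The non-main worlds form an upward closed set on which $\rho$ holds with every resource. This settles $U(x)$ and the atoms. The induction steps are immediate; for $P\otimes\oc P'$ and $\exists x$ use $m=me$.

(2) In $U(x)$ and $G[\vec x]$, variables occur only in subformulas $p_i\lolli x$ and $p_i\with x$. Since $p_i$ holds only at tops, the sign is irrelevant. Every main world sees all tops. Hence $U_i(x)$ holds at $(w,e)$ iff $\eta(x)$ takes the value $1$ somewhere in column $i$.

Suppose that this is so for all three columns, but that $\eta(x)$ is not a code. Then there is a non-constant triple $\vec a$ with $\eta(x)(i,a_i)=1$ for each $i$. At the fork $(w,\Eq,\vec a)$, with resource $e$, the antecedent of $\Eq[x,x,x]$ holds and $r_{\Eq}$ fails. So $U(x)$ fails at $(w,e)$. Conversely, if $\eta(x)$ is a code, then $\Eq[x,x,x]$ holds by the atomic case of (3), which we prove next.

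(3) Let $P=G(\vec x)$. The antecedent of $G[\vec x]$ fails at main worlds, because a code does not fill a column. At a fork $(w',G',\vec b)$ with resource $n$, it holds iff $n=e$ and $\vec b=\vec a$. At tops $r_G$ holds. So $G[\vec x]$ holds at $(w,m)$ iff $G^{\mc M}(w',m,\vec a)$ for all $w'\geq w$, that is, iff $G^{\mc M}(w,m,\vec a)$.

Now argue by induction on $P$. By (1), the non-main worlds impose no condition in the clause for $\lolli$. By (2), the guards restrict the quantifiers to codes at main worlds. What remains are the clauses of $\mc M$.
\end{proof}

\subsection{The transfer theorem}

\begin{thm}\label{t-transfer}
Let $\mc M$ be an elementary resource model and $w_0$ a world. The following is provable in $\IS+\CE(L)$. Let $\sigma$ be a simple sentence and $H$ a finite set of regular sentences, and suppose that
\begin{enumerate}
\item $L^+\vdash\oc H\Rightarrow\rho$, and
\item $\EA$ proves that, if $\sigma$ is false, then every member of $H$ holds at $(w_0,e)$ in $\mc M$.
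\end{enumerate}
Then $\sigma$ is true.
\end{thm}

\begin{proof}
By Lemma \ref{l-trans} and $\CE(L)$, there is a cut-free derivation $\pi$ of $\oc U(x_0),\oc H^*\Rightarrow\rho$.

Worlds, resources and admissible functions are coded by numbers. So for each formula $\varphi$, the relations $\Vdash^\pm\varphi$ are expressed by arithmetical formulas that can be computed from $\varphi$. The proofs of Lemmas \ref{l-basic}--\ref{l-exact} use induction only on formulas and on the derivation. Apart from that they use pure logic, the axioms of a resource model, and elementary facts about finite data, such as closure of the admissible functions under Boolean operations. Hence each instance of these lemmas has a proof in $\EA$, obtained primitive recursively from the formulas and the derivation concerned.

Argue in $\EA$, and assume that $\sigma$ is false. Assign the code of $0$ to $x_0$. By assumption (2) and Lemma \ref{l-exact}, all hypotheses of the end sequent of $\pi$ are true at $(w_0,e)$. Lemma \ref{l-sound} for $\pi$ gives $w_0,e\Vdash^+\rho$, which is absurd since $w_0$ is main.

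Thus $\EA\vdash\sigma$, and $\sigma$ is true by $\CON(\EA)$.
\end{proof}

In all applications, an arithmetical predicate holds at $(w,m,\vec a)$ iff it holds of $\vec a$ in $\Nat$. Then $\varphi^\circ$ holds at $(w,e)$ iff $\varphi$ is true, for every formula $\varphi$ in the language of $\QQ$. So $H_\sigma$ satisfies assumption (2), by an $\EA$-proof that is primitive recursive in $\sigma$.

\section{Takeuti correspondence for linear logic}\label{s-linear}

We now represent sets of individuals by propositions. Take a predicate $\mk(x)$, which we think of as a token marked $x$, and put
$$
(y\in X)^\flat \Def \mk(y)\lolli X .
$$
So $y$ belongs to $X$ if a token marked $y$ can be turned into $X$. Let $H_{\mathsf{mk}}$ consist of two regular sentences:
$$
\begin{array}{ll}
(m_1) & \forall xy.\ \oc E(x,y)\lolli(\mk(y)\lolli\mk(x)),\\[.3em]
(m_2) & \forall y.\ \bigl(\mk(y)\lolli\exists x.\,\mk(x)\otimes\oc\neg E(x,y)\bigr)\lolli\rho .
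\end{array}
$$
The second says that a token cannot be turned into a token with a different mark.

\begin{lem}[Comprehension]\label{l-comp}
For every axiom $\theta$ of $\QQ_2$, we have $\PL^+\vdash\oc\QQ^\circ,\oc H_{\mathsf{mk}}\Rightarrow\theta^\circ$.
\end{lem}

\begin{proof}
We leave the hypotheses $\oc\QQ^\circ,\oc H_{\mathsf{mk}}$ implicit. From $(m_1)$ we obtain
$$\oc E(x,y),\ \mk(x)\lolli X\Rightarrow\mk(y)\lolli X.$$
This yields the translation of the axiom that sets respect $E$. That axiom and $\QQ$ imply classically that every formula $\varphi(x)$ respects $E$. Hence $\oc\varphi^\circ(x),\oc E(x,y)\Rightarrow\varphi^\circ(y)$ is derivable, and so is
$$
(*)\qquad \oc\varphi^\circ(x),\ \oc\neg\varphi^\circ(y)\Rightarrow\oc\neg E(x,y).
$$

For the comprehension axiom for $\varphi$, instantiate $X$ by
$$
\tau \Def \exists x.\ \mk(x)\otimes\oc\varphi^\circ(x).
$$
It suffices to show that $\neg\neg(\mk(y)\lolli\tau)$ and $\varphi^\circ(y)$ follow from each other under $\oc$. One direction comes from the derivable sequent $\oc\varphi^\circ(y)\Rightarrow\mk(y)\lolli\tau$.

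For the other direction, $(*)$ gives
$$
\oc\neg\varphi^\circ(y),\ \tau\Rightarrow\exists x.\,\mk(x)\otimes\oc\neg E(x,y).
$$
Together with $(m_2)$, this gives $\oc\neg\varphi^\circ(y),\ \mk(y)\lolli\tau\Rightarrow\rho$. Therefore $\oc\neg\neg(\mk(y)\lolli\tau)\Rightarrow\neg\neg\varphi^\circ(y)$ is derivable, and the double negation in front of $\varphi^\circ(y)$ can be removed.
\end{proof}

\begin{thm}[Takeuti correspondence for $\PL$]\label{t-linear}
$\IS\vdash\CE(\PL)\leftrightarrow\CON(\ZT)$.
\end{thm}

\begin{proof}
The backward implication is Theorem \ref{t-upper}. Assume $\CE(\PL)$, and let $\sigma$ be a simple theorem of $\ZT$. By Lemmas \ref{l-rel} and \ref{l-comp}, $\PL^+$ derives $\oc H_\sigma,\oc H_{\mathsf{mk}}\Rightarrow\rho$.

Let $\mc M$ have a single world, and let $R$ be the monoid of finite multisets of natural numbers. Let $\mk(a)$ hold with resource $m$ iff $m$ is the singleton $[a]$. Clearly $(m_1)$ holds with resource $e$.

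Suppose that the antecedent of $(m_2)$ holds with resource $m$, for $y=b$. Then $m[b]=[a]$ for some $a\neq b$, which is impossible. So $(m_2)$ holds too. This verification takes place in $\EA$, and Theorem \ref{t-transfer} shows that $\sigma$ is true.
\end{proof}

\section{Intuitionistic logic}\label{s-int}

The proof of Lemma \ref{l-comp} depends on the fact that a token can be produced, used and given up. In intuitionistic logic an assumption $\mk(y)$ is never given up. If it makes $\tau$ true, then $\tau$ stays true at all later worlds and carries no further information. So a stored set cannot be read repeatedly, and we do not know how to recover comprehension.

We recover induction instead, by an argument that needs only one descent through the numbers. Throughout this section we use intuitionistic notation, with $\neg\varphi=\varphi\rightarrow\rho$.

\subsection{Counters}\label{ss-counter}

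Imagine infinitely many counters. Each can be started at any value, and afterwards it can only be decreased. We use two predicates: $C(k,x)$ says that counter $k$ has been started and is at most $x$, and $D(k,x)$ says that it has been started and is less than $x$. Let $H_{\mathsf{ct}}$ consist of the universal closures of
$$
\begin{array}{ll}
(c_1) & Z(z)\wedge C(k,z)\rightarrow Z(x)\vee D(k,x),\\[.2em]
(c_2) & S(y,y')\wedge C(k,y')\wedge C(k,x)\rightarrow S(y,x)\vee D(k,x)\vee C(k,y),\\[.2em]
(c_3) & \bigl(C(k,y)\rightarrow\rho\vee D(k,y)\bigr)\rightarrow\rho\vee C(k,y),\\[.2em]
(c_4) & \forall k\bigl(\rho\vee C(k,y)\bigr)\rightarrow\rho .
\end{array}
$$

Let $\mc K$ be the following Kripke model. Its worlds are the finite partial functions $w$ from $\Nat$ to $\Nat$. We put $w\leq w'$ iff $w'(k)$ is defined and $w'(k)\leq w(k)$ whenever $w(k)$ is defined. The atoms $C(k,x)$ and $D(k,x)$ hold at $w$ iff $w(k)$ is defined and $w(k)\leq x$, respectively $w(k)<x$. This model is elementary.

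\begin{lem}[$\EA$]\label{l-counter}
The sentences $H_{\mathsf{ct}}$ hold at every world of $\mc K$.
\end{lem}

\begin{proof}
For $(c_1)$, if $w(k)=0$, then $x=0$ or $w(k)<x$.

For $(c_2)$, suppose that $w(k)\leq y+1$ and $w(k)\leq x$. If $C(k,y)$ and $D(k,x)$ both fail, then $x=w(k)=y+1$.

For $(c_3)$, suppose that $C(k,y)$ fails at $w$. Setting counter $k$ to $y$ gives a world above $w$ at which $C(k,y)$ holds and $\rho\vee D(k,y)$ fails. So the antecedent of $(c_3)$ fails at $w$.

The antecedent of $(c_4)$ fails at every world, since some counter has not been started.
\end{proof}

\subsection{Induction from one proposition}\label{ss-induction}

Write $X_k(x)$ for $C(k,x)\rightarrow X$, and define
$$
\Nn(x) \Def \forall k\,\forall X.\ \forall z\bigl(Z(z)\rightarrow X_k(z)\bigr)\wedge\forall yy'\bigl(S(y,y')\wedge X_k(y)\rightarrow X_k(y')\bigr)\rightarrow X_k(x).
$$
By pure logic, $\Nn$ contains zero and is closed under successor. The quantifier $\forall X$ ranges only over propositions, so it is not evident that $\Nn$ supports induction for arbitrary formulas. The idea is to let $X$ say that, while counter $k$ is exactly at $x$, the number $x$ is not a counterexample.

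\begin{lem}[Main lemma]\label{l-main}
Let $K(x)$ be any formula of $\PI^+$, possibly with parameters. Then $\PI^+$ derives $\rho$ from $H_{\mathsf{ct}}$ and
$$
\forall z\bigl(Z(z)\rightarrow\neg K(z)\bigr),\qquad
\forall yy'\bigl(S(y,y')\wedge K(y')\rightarrow K(y)\bigr),\qquad
\Nn(n),\qquad K(n).
$$
\end{lem}

\begin{proof}
Let $k$ be a fresh variable and put
$$
\tau \Def \forall x.\ C(k,x)\wedge K(x)\rightarrow\rho\vee D(k,x).
$$
We first note that, for any $y$,
$$
(**)\qquad \tau_k(y)\ \text{ and }\ K(y)\quad\text{imply}\quad\rho\vee C(k,y),
$$
where $\tau_k(y)$ is $C(k,y)\rightarrow\tau$. Indeed, the two assumptions give $C(k,y)\rightarrow\rho\vee D(k,y)$, and we apply $(c_3)$.

Next we verify the two premises of $\Nn(n)$ for $X:=\tau$.\\

\noindent
(1) Assume $Z(z)$ and $C(k,z)$. To prove $\tau$, assume $C(k,x)$ and $K(x)$. By $(c_1)$, either $D(k,x)$ or $Z(x)$ holds. In the latter case $K(x)$ gives $\rho$.\\

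\noindent
(2) Assume $S(y,y')$, $\tau_k(y)$ and $C(k,y')$. To prove $\tau$, assume $C(k,x)$ and $K(x)$. We must derive $\rho\vee D(k,x)$. By $(c_2)$ there are three cases.
\begin{itemize}
\item If $D(k,x)$ holds, we are done.
\item If $C(k,y)$ holds, then $\tau_k(y)$ gives $\tau$, and $\tau$ gives $\rho\vee D(k,x)$.
\item If $S(y,x)$ holds, then $K(x)$ gives $K(y)$. By $(**)$ we obtain $\rho$ or $C(k,y)$. In the first case we are done, and the second is the previous case.
\end{itemize}

Hence $\Nn(n)$ yields $\tau_k(n)$. Together with $K(n)$ and $(**)$, this gives $\rho\vee C(k,n)$. Since $k$ was fresh, we may generalize on it, and $(c_4)$ gives $\rho$.
\end{proof}

Put $N(x)^\flat:=\Nn(x)$.

\begin{lem}\label{l-ind}
For every axiom $\theta$ of $\QQ_1$, we have $\PI^+\vdash\QQ^\circ,H_{\mathsf{ct}}\Rightarrow\theta^\circ$.
\end{lem}

\begin{proof}
The translated closure axioms follow from the closure properties of $\Nn$.

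Assume the translated premises of the induction axiom for $\varphi$. They imply the first two assumptions of Lemma \ref{l-main} for $K:=\neg\varphi^\circ$. The lemma therefore gives $\Nn(x)\rightarrow\neg\neg\varphi^\circ(x)$. Hence $\neg\neg\Nn(x)\rightarrow\neg\neg\varphi^\circ(x)$, and so $\neg\neg\Nn(x)\rightarrow\varphi^\circ(x)$.
\end{proof}

\begin{thm}\label{t-int}
$\IS\vdash\CE(\PI)\rightarrow\CON(\PA)$. In particular, $\PA$ does not prove $\CE(\PI)$.
\end{thm}

\begin{proof}
Let $\sigma$ be a simple theorem of $\PA$. By Lemmas \ref{l-rel} and \ref{l-ind}, $\PI^+$ derives $H_\sigma,H_{\mathsf{ct}}\Rightarrow\rho$. By Lemma \ref{l-counter}, Theorem \ref{t-transfer} applies to $\mc K$ and its empty world. So $\CE(\PI)$ implies that $\sigma$ is true. The last claim follows from the second incompleteness theorem.
\end{proof}

The only second order quantifier in the above derivation of $H_\sigma,H_{\mathsf{ct}}\Rightarrow\rho$ is the one in $\Nn$. It is parameter-free and has a first order matrix. So the lowest level of Terui's hierarchy keeps its strength without set variables.

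\begin{cor}\label{c-free}
Restrict $\LIP_0$ to nullary second order variables. Over $\IS$, the statement that each of its provable first order sequents is cut-free provable is equivalent to $\CON(\PA)$.
\end{cor}

\begin{proof}
If $\PA$ proves a simple sentence $\sigma$, the statement gives a first order derivation of $H_\sigma,H_{\mathsf{ct}}\Rightarrow\rho$. Its soundness in $\mc K$ is provable in $\EA$, so $\EA\vdash\sigma$ and $\sigma$ is true.

Conversely, $\CON(\PA)$ implies $\CE(\LIP_0)$ over $\IS$ by \cite{Terui18}. A nullary variable $X$ can be treated as $X(c)$ for a new constant $c$, and the argument can be forgotten afterwards.
\end{proof}

\subsection{Higher orders}\label{ss-higher}

In $\PW$ a variable of kind $o\rightarrow o$ is a predicate on the propositions that code individuals, so no storage is needed. We only have to extend Section \ref{s-partial}.

\begin{lem}\label{l-higher}
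Theorem \ref{t-transfer} holds for $L=\PW$.
\end{lem}

\begin{proof}
Extend $*$ by replacing $\iota$ with $o$ in all kinds. Guards are inserted only at quantifiers over individuals. This commutes with substitution and $\beta$-reduction, and terms of sort $\iota$ are variables. So Lemma \ref{l-trans} is unchanged.

Let $2_o:=\{0,1\}$, and let $2_{\kappa\rightarrow\kappa'}$ be the finite set of all functions from $2_\kappa$ to $2_{\kappa'}$. A variable of kind $\kappa$ now ranges over the functions $T\longrightarrow 2_\kappa$ that are eventually constant on each column. At a top, every term $t$ has a value in this finite type structure, and these values form an admissible function $f_t$.

An atom $X\,t_1\cdots t_l$ is evaluated at a top by its two-valued truth. At any other world, $\Vdash^-$ fails and $\Vdash^+$ holds for it. The definition still proceeds by recursion on the formula, since it does not apply $\Vdash^\pm$ to the arguments $t_j$.

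Lemma \ref{l-basic} is proved as before. In the atomic case of part (3), the claim is trivial away from the tops. At a top it follows from part (1), because two-valued truth respects substitution and $\beta$-reduction. Lemmas \ref{l-sound} and \ref{l-exact} are unchanged. A derivation involves finitely many kinds, so the new facts about finite data are again provable in $\EA$, with proofs found primitive recursively.
\end{proof}

\begin{thm}[Takeuti correspondence for $\PW$]\label{t-higher}
$\IS\vdash\CE(\PW)\leftrightarrow\CON(\ZW)$.
\end{thm}

\begin{proof}
The backward implication is Theorem \ref{t-upper}. For the forward one, translate the set sorts of $\QQ_\omega$ into the kinds $\iota\rightarrow o$, $(\iota\rightarrow o)\rightarrow o$, and so on, and put $(u\in X)^\flat:=X\,u$. The translated comprehension axiom for $\varphi$ is derived by taking $X:=\lambda u.\varphi^\circ$.

So if $\sigma$ is a simple theorem of $\ZW$, Lemma \ref{l-rel} gives $\PW^+\vdash H_\sigma\Rightarrow\rho$. Now apply Lemma \ref{l-higher} to the model with one world.
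\end{proof}

The three lower bounds can be restated without reference to a metatheory. We measure the size of a derivation by its G\"odel number.

\begin{cor}[Speed-up]\label{c-speed}
Let $(L,T)$ be $(\PL,\ZT)$, $(\PI,\PA)$ or $(\PW,\ZW)$, and let $f$ be a provably total function of $T$. Then for some $n$, there is a sequent with an $L$-derivation of size $n$ and no cut-free derivation of size at most $f(n)$.
\end{cor}

\begin{proof}
Otherwise the statement that $f$, wherever it is defined, bounds cut elimination is a true $\Pi^0_1$ sentence $\theta$. Then $T+\theta$ proves $\CE(L)$, and hence $\CON(T)$. But $\CON(T)$ and $\theta$ together imply the consistency of $T+\theta$. This contradicts the second incompleteness theorem.
\end{proof}

\section{Conclusion}

We have seen that the strength of Takeuti's conjecture does not depend on quantification over sets. Propositional quantifiers already give the whole of second order arithmetic in linear logic, and the whole of higher order arithmetic in higher order intuitionistic logic. So the impredicativity of the algebraic cut elimination proofs for these calculi cannot be avoided, even if one gives up normalization and asks only for some cut-free derivation.

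Second order intuitionistic logic is the remaining case. Theorem \ref{t-int} excludes any proof of $\CE(\PI)$ that can be formalized in $\PA$. The gap up to $\ZT$ reflects a real difference from linear logic, namely that a stored set is lost after one successful reading. We leave two questions open.
\begin{enumerate}
\item Is $\CE(\PI)$ equivalent to $\CON(\PA)$, to $\CON(\ZT)$, or to neither? Corollary \ref{c-free} shows that parameter-free quantifiers with a first order matrix give exactly $\CON(\PA)$ over a first order base.
\item How strong is the statement that every inhabited type of System F has a normal inhabitant? The second order encoding of $\vee$ does not reduce this to Theorem \ref{t-int}. A hypothesis containing an encoded disjunction can be instantiated so as to simulate cuts, and Lemma \ref{l-exact} fails for it.
\end{enumerate}

\appendix

\section{Local formalization of the upper bounds}\label{a-okada}

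We recall Okada's proof \cite{Okada02} for $\PL$, to make visible what it requires. The intuitionistic version is presented in \cite[Appendix C]{Terui18}.

For a sequent $\Delta\Rightarrow\psi$, let $(\Delta\Rightarrow\psi)^\lhd$ be the set of finite multisets $\Gamma$ such that $\Gamma,\Delta\Rightarrow\psi$ is cut-free derivable. We write $\psi^\lhd$ when $\Delta$ is empty. For a set $F$ of multisets, let $\gamma(F)$ be the intersection of all sets of this form that include $F$. The $\gamma$-closed sets form an intuitionistic phase space. For instance,
$$
F\otimes F'=\gamma(F\cdot F'),\qquad
F\lolli F'=\{\Gamma:\{\Gamma\}\cdot F\subseteq F'\},\qquad
\oc F=\gamma(\{\Gamma\in F:\Gamma\text{ is of the form }\oc\Delta\}).
$$

A \emph{candidate} is a pair $(\tau,F)$ with $F$ closed and $\tau\in F\subseteq\tau^\lhd$. A valuation $\mc V$ assigns candidates to variables, and so determines a substitution $\bullet$. A constant $p$ is interpreted by $\gamma(\{p\})$, and the quantifiers by meets and joins over all candidates. Okada's main lemma states that
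$$\varphi^\bullet\in\mc V(\varphi)\subseteq(\varphi^\bullet)^\lhd.$$
It follows that $(\tau^\bullet,\mc V(\tau))$ is a candidate, so all rules, including cut, are sound. Applying soundness and the main lemma to the valuation $X\mapsto(X,\gamma(\{X\}))$ gives a cut-free derivation of any provable sequent.

The operations of the phase space are arithmetical in their arguments, and quantification over candidates is quantification over sets of numbers. So for each $\varphi$, the relation $\Gamma\in\mc V(\varphi)$ is expressed by a formula of $\ZT$, and $\mc V(\varphi)$ exists by comprehension. A derivation contains only finitely many formulas. Thus from each derivation we obtain, primitive recursively, a proof in $\ZT$ of the $\Sigma^0_1$ sentence saying that its end sequent is cut-free derivable. Now $\CON(\ZT)$ gives $\CE(\PL)$.

For $\PW$, the candidates of each kind are objects of a finite type, and a derivation uses finitely many kinds. The same argument therefore goes through in $\ZW$.

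\section{The $\Omega$-rule is not classically sound}\label{a-omega}

Terui's logical form of Buchholz' $\Omega$-rule \cite{Buchholz81} infers $\forall X.\varphi,\Gamma\Rightarrow\Pi$ from the sequents $\Delta,\Gamma\Rightarrow\Pi$. Here $\varphi$ is first order, and $\Delta$ ranges over the finite sets of first order formulas from which $\varphi(Y)$ is derivable for a fresh set variable $Y$. He gives a Heyting-valued structure in which the rule is unsound, and asks whether there is a Boolean-valued one \cite[Section 4]{Terui18}. There is, even if the sets $\Delta$ are determined by classical derivability.

\begin{prop}
The $\Omega$-rule is unsound in some full two-valued structure on the set $\Tm$ of terms.
\end{prop}

\begin{proof}
Interpret a binary predicate $<$ as an ordering of $\Tm$ of type $\omega$, and let
$$
\varphi(X) \Def \forall x\bigl(\forall y(y<x\rightarrow X(y))\rightarrow X(x)\bigr)\rightarrow\forall x.X(x).
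$$
Then $\forall X.\varphi$ is true, so $\forall X.\varphi\Rightarrow\bot$ is not valid.

Let $\varphi(Y)$ be classically derivable from $\Delta$, with $Y$ fresh. Suppose that $\Delta$ is true under some assignment to its free term and set variables. By compactness, the resulting first order structure has an elementary extension with an infinite descending sequence. There $\Delta$ is still true, while $\varphi(Y)$ is false when $Y$ is the well-founded part. This is a contradiction. So every premise $\Delta\Rightarrow\bot$ is valid.
\end{proof}

In a two-valued structure, the rule says that $\exists X.\neg\varphi$ holds as soon as it is consistent with the first order facts true there. This is the condition that defines the resplendent structures of Barwise and Schlipf \cite{BS76}.

\end{document}
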